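# Quantum orthogonal neural networks of optimal sublinear depth on two-dimensional lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum orthogonal neural networks apply an $n\times n$ weight matrix to $n$ qubits with a pyramid of $n(n-1)/2$ two-qubit gates and linear depth. The shallower layers proposed since then reach only a small part of the orthogonal group. In this work, we show that sublinear depth is enough to approximate every weight matrix. On a square or heavy-hexagon lattice, with no extra qubits, the plain brickwork of beam splitter gates approximates every matrix in $SO(n)$ to operator-norm error $\varepsilon$ at depth $O(n\log(1/\varepsilon)/\log(n/\varepsilon))$. At constant error, the layer has depth $O(n/\log n)$ and $O(n^2/\log n)$ trainable angles, fewer than the dimension of the group. Depth and gate count are optimal up to constants among all circuits on $n$ qubits, whatever their two-qubit gates and connectivity. The result is asymptotic, and the proof does not give an efficient way to find the angles.

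## I. Introduction

Much of the cost of neural networks for image classification lies in applying and updating dense weight matrices. In [1], Mathur et al. studied quantum circuits for this task and tested them on chest X-rays and retinal images. Their quantum orthogonal layer, introduced in [2] and published in [3], stores one feature per qubit and applies a pyramid of Reconfigurable Beam Splitter (RBS) gates. It reaches every matrix in $SO(n)$ with $n(n-1)/2$ gates in depth $2n-3$, and a training step takes time $O(n^2)$. The size of this circuit was one of the main limits on their hardware experiments.

Several other layouts are known. The pyramid is a real version of the interferometer of Reck et al. [4], whose depth was reduced to $n$ by Clements et al. [5]. In [6], the authors use butterfly circuits of logarithmic depth, which need long-range gates and are far from universal. Butterfly and brick-wall layers remain in use in recent work on training on hardware [7, 8]. Another route is general unitary synthesis with ancillas [9]. The optimal exact construction of [10] uses $\Theta(n^2)$ gates in dimension $n$, and its depth is linear when $\Theta(n)$ qubits are available.

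An exact layer cannot do better, since $SO(n)$ has dimension $n(n-1)/2$. However, the output of a quantum layer is estimated from finitely many shots, so an approximate weight matrix is enough. For constant error, Frerix and Bruna [11] proved that $\Omega(n^2/\log n)$ plane rotations are needed, and Shou et al. [12] obtained the same bound for deep random optical networks. Both works leave a gap with the $O(n^2)$ upper bound. For CNOT circuits, a similar gap is closed by choosing which pairs of qubits interact [13]. On a lattice, this choice carries only $O(n)$ bits per layer of gates, which is too little to give sublinear depth.

In this work, we determine the depth and size of an approximate orthogonal layer at every precision, up to constants. We show that the optimum is attained by a fixed periodic circuit of nearest-neighbor RBS gates on a two-dimensional lattice. To our knowledge, this is the first layer on $n$ qubits that has sublinear depth and approximates every weight matrix, even among circuits with long-range gates. The work is theoretical, and we report no experiments.

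## II. Results

### A. Unary encoding and hardware graphs

As in [1], a unit vector $x\in\mathbb R^n$ is encoded as $|x\rangle=\sum_i x_i|e_i\rangle$, where $|e_i\rangle$ has only qubit $i$ in state 1. The gate $RBS(\theta)$ fixes $|00\rangle$ and $|11\rangle$ and rotates the span of $|01\rangle$ and $|10\rangle$ by $\theta$. On qubits $i,j$, it rotates coordinates $i,j$ of $x$. An RBS circuit therefore maps $|x\rangle$ to $|W(\theta)x\rangle$ for some $W(\theta)\in SO(n)$.

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. A circuit layout is *$\varepsilon$-universal* if, for every $W\in SO(n)$, some choice of angles gives $\|W(\theta)-W\|\le\varepsilon$.

The hardware is a connected graph $G$ on the $n$ qubits, of degree at most $\Delta$. Its routing number $\mathrm{rt}(G)$ is the least number of rounds of disjoint swaps along edges that suffices for every permutation. A grid of bounded aspect ratio has $\mathrm{rt}(G)=O(\sqrt n)$ [14]. So does a patch of $s\times s$ cells of the heavy-hexagon lattice, which simulates a $5s\times s$ grid with constant slowdown.

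### B. Brickwork orthogonal layers

Split the edges of $G$ into at most $2\Delta$ matchings. The *brickwork* of depth $D$ goes through these matchings cyclically for $D$ steps, with an independent RBS gate on each edge of the current matching.

**Theorem 1.** *Fix $\Delta$ and $\gamma>0$, and suppose that $\mathrm{rt}(G)\le n^{1-\gamma}$. For every $0<\varepsilon\le 1/2$, the brickwork on $G$ is $\varepsilon$-universal at depth*
$$D=O\!\left(\frac{n\log(1/\varepsilon)}{\log(n/\varepsilon)}\right).$$
*It has $O(nD)$ gates. The constants depend only on $\Delta$ and $\gamma$.*

A counting argument of the kind used in [11, 15] gives the matching lower bound.

**Theorem 2.** *For $n\ge3$ and $0<\varepsilon\le1/2$, there is $W\in SO(n)$ with the following property. Every circuit $U$ of arbitrary one- and two-qubit gates on $n$ qubits, with $\|U|x\rangle-|Wx\rangle\|\le\varepsilon$ for all unit $x$, has $\Omega(n^2\log(1/\varepsilon)/\log(n/\varepsilon))$ gates and depth $\Omega(n\log(1/\varepsilon)/\log(n/\varepsilon))$.*

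Theorem 1 needs some condition on the graph. On a line, moving any amplitude from the first qubit to the last takes depth $n-1$. Two is thus the lowest lattice dimension that allows sublinear depth. Table I compares the layouts.

| Layer | Connectivity | Gates and angles | Depth | Matrices reached |
|---|---|---|---|---|
| Pyramid [1–3] | line | $n(n-1)/2$ | $2n-3$ | all, exactly |
| Rectangular mesh [5] | line | $n(n-1)/2$ | $n$ | all, exactly |
| Butterfly [6] | long range | $\frac n2\log_2 n$ | $\log_2 n$ | a restricted family |
| Brickwork (Theorem 1) | 2D lattice | $\Theta(n^2/\log n)$ | $\Theta(n/\log n)$ | all, within $\varepsilon$ |

*Table I. Orthogonal layers on $n$ qubits, for constant $\varepsilon$.*

### C. Training and inference

The brickwork uses only RBS gates. Its weight matrix is exactly orthogonal at all angles, and outcomes that are not unary can still be discarded as errors. The backpropagation algorithm of [2] spends constant time per gate and applies to any RBS circuit. At constant $\varepsilon$, a training step on one sample therefore takes $O(n^2/\log n)$ arithmetic operations.

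Errors add up linearly through a network. Take $t$ orthogonal layers with biases and 1-Lipschitz activations, and an image for which every layer input has norm at most $B$. Replacing each matrix by an orthogonal $\varepsilon$-approximation increases the error by at most $B\varepsilon$ per layer. The predicted class is unchanged whenever its margin exceeds $2tB\varepsilon$.

General weight matrices, as in the quantum-assisted networks of [1], are also covered. By the singular value decomposition, any real $n\times n$ matrix of norm at most 1 is a block of a matrix in $SO(2n)$. Similarly, every complex unitary is a diagonal phase matrix between two matrices in $SO(n)$. The same depth therefore suffices for optical interferometers whose modes form a lattice.

### D. Where the saving comes from

A family of low dimension can pass close to every point of a larger space if it winds enough. Here each angle must supply about $\log n$ bits of information about the matrix, although the matrix is needed only to constant precision.

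We show this by dividing $\mathbb R^n$ into $q$ subspaces, where $q$ is a small power of $n$. We apply random reflections inside each subspace and then repeat with other divisions. In every large representation of $SO(n)$ that matters at constant precision, the average of the resulting matrix shrinks by a factor $q^{-\Omega(1)}$ per gate. After $O(n^2/\log q)$ gates it is of size $e^{-\Omega(n^2)}$, which will imply density.

Random reflections of the whole space were analyzed by Porod [16], and the passage from Fourier bounds to nets through a polynomial kernel appears in [17]. The new step is to multiply the gains from different, overlapping subspaces. We do so with observables that almost commute, in the spirit of macroscopic observables in spin systems [18].

## III. Methods

### A. Parameters and standard facts

We may assume that $\gamma\le1/3$ and that $n$ is large, since bounded $n$ is covered by the exact circuit in Lemma 1. Let $n_0$ and $q$ be the largest powers of two with $n_0\le n$ and $q^{40}\le n^\gamma$. Set
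$$b=n_0/q^{40},\qquad k=n_0/q^{20}.$$
Then $\log q=\Theta(\log n)$, $\mathrm{rt}(G)\le2b$ and $b^2\ge n$. Throughout, $N$ is a power of two with $n_0/q\le N\le n_0$, and
$$h=N/2,\qquad l=h/q,\qquad r=q^6 .$$
The letters $c,C$ denote positive constants that may change from line to line.

We use two facts about a Haar-random $U\in SO(m)$, $m\ge3$, with absolute constants [19, 20]. First,
$$(ct)^{m(m-1)/2}\le\Pr[\|U-I\|\le t]\le(Ct)^{m(m-1)/2}\qquad(0<t\le1).\tag{1}$$
Second, if $f$ is 1-Lipschitz in the Frobenius norm and $t>0$, then
$$\Pr[f-\mathbb Ef\ge t]\le e^{-cmt^2}.\tag{2}$$

The irreducible representations $V_\mu$ of an even-dimensional group $SO(2l)$ are indexed by integers $\mu_1\ge\dots\ge\mu_{l-1}\ge|\mu_l|$. Put $|\mu|=\sum_j|\mu_j|$ and $a_j=|\mu_j|+l-j$. Let $L_{xy}$ be the action of the Lie algebra element $e_xe_y^T-e_ye_x^T$. The following facts are classical [21, 22].

- **(R1)** The dimension of $V_\mu$ is proportional to $\prod_{i<j}(a_i^2-a_j^2)$. The Casimir operator $-\sum_{x<y}L_{xy}^2$ acts as $\sum_j\mu_j(\mu_j+2l-2j)$. The weights lie in the convex hull of the signed permutations of $\mu$, and $V_\mu$ occurs in $(\mathbb C^{2l})^{\otimes|\mu|}$.
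- **(R2)** Every highest weight in $V'\otimes V_\mu$ is $\mu$ plus a weight of $V'$. For $V'=\mathbb C^{2l}$, each dominant $\mu\pm e_j$ occurs once.
- **(R3)** If $\tau$ occurs in the restriction of $V_\mu$ to $SO(2l-k)$, then $\mu_j\ge\tau_j\ge|\mu_{j+k}|$ for $j\le l-k$.
- **(R4)** By Harish-Chandra's theorem, a symmetric polynomial of degree $q$ in $a_1^2,\dots,a_l^2$ gives the action, on every $V_\mu$, of a fixed polynomial of degree at most $2q$ in the $L_{xy}$.
- **(R5)** If $\mu_l=0$, then $V_\mu$ extends to $O(2l)$. The trace of a reflection is, up to sign, the dimension of the representation of $Sp(2l-2)$ with highest weight $(\mu_1,\dots,\mu_{l-1})$. By the dimension formulas, this equals $\dim V_\mu\prod_{j<l}(l-j)/a_j$. If $\mu_l\ne0$, the representation induced to $O(2l)$ is irreducible and reflections have trace zero.

### B. Circuits made of stages

Any RBS circuit of depth $D$ on $G$ fits in a brickwork of depth $2\Delta D$, with unused angles set to zero. We may therefore choose a different circuit on $G$ for each target matrix.

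A *stage* is an orthogonal matrix that is block diagonal for some partition of the coordinates into sets of size at most $2b$. Stages on disjoint sets of coordinates combine into one stage.

**Lemma 1.** *A product of $S\ge1$ stages that has determinant 1 is implemented on $G$ in depth $O(Sb)$. Every matrix in $SO(n)$ is implemented in depth $O(n)$.*

*Proof.* The vertices of a connected graph can be ordered so that consecutive ones are at distance at most 3 [23]. Each of the connecting paths meets a bounded number of others, and $RBS(\pi/2)$ is a swap up to sign. Hence $G$ simulates one layer of gates on this line in constant depth. The pyramid on this line proves the second claim.

Call a stage proper if all its blocks have determinant 1. To apply it, we route its sets to intervals of the line, apply pyramids in parallel, and undo the routing. Signs introduced by the routing only conjugate the blocks, and are absorbed in the pyramids. The depth is $O(b+\mathrm{rt}(G))=O(b)$.

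Every stage is a proper stage times a diagonal sign matrix, and conjugation by a sign matrix preserves proper stages. Moving all signs to the end leaves a sign matrix of determinant 1, which is itself a proper stage. ∎

**Lemma 2.** *Let $u\ge\kappa$ be positive integers. A matrix in $O(ub)$ that is the identity on the orthogonal complement of a subspace of dimension $\kappa b$ is a product of $O(\kappa+\sqrt u)$ stages.*

*Proof.* Cut a $ub\times\kappa b$ matrix into $b\times b$ tiles. An orthogonal operation on two rows of tiles can zero one of their two tiles in a given column. We order these operations by the Fibonacci scheme of Modi and Clarke [24].

Let $t_y=y(y+1)/2$. For $y\ge1$, at time $2j-y$, we zero each existing tile $(j+i,j)$ with $t_{y-1}<i\le t_y$, using row $j+i-y$. Column $j$ then uses disjoint pairs of rows between $j+t_{y-2}$ and $j+t_y$. These ranges are disjoint for different columns at the same time. Their rows were zeroed in all earlier columns at earlier times, so no zero is destroyed. All tiles below the diagonal thus vanish after $O(\kappa+\sqrt u)$ stages.

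A block triangular orthogonal matrix is block diagonal, which proves the case $u=\kappa$. In general, we apply the scheme to a basis of the subspace. The resulting product $Q$ maps the subspace onto the first $\kappa b$ coordinates. The given matrix is then $Q^T(Y\oplus I)Q$ with $Y\in O(\kappa b)$, and the first case applies to $Y$. ∎

### C. A family of subspaces

We obtain the subspaces from randomized Hadamard transforms [25].

**Lemma 3.** *There are $q^2$ matrices $g_s\in O(h)$, each a product of five stages, with the following property. For $i\in\mathbb Z_q$, let $\Pi_{s,i}$ project onto the image under $g_s^T$ of the $i$-th block of $l$ coordinates. Then, for every $h\times h$ matrix $M$,*
$$\mathbb E_{s,i}\|\Pi_{s,i}M\Pi_{s,i}\|_F^2\le\frac{|\mathrm{tr}\,M|^2}{qh}+\frac{12}{q^2}\|M\|_F^2 .\tag{3}$$

*Proof.* Take $g=PHZ$, with $P$ a random permutation, $H$ the normalized Hadamard matrix and $Z$ a random sign matrix. A permutation is a product of two involutions, and $H$ is a tensor product of two matrices of size at most $b$. So $g$ is a product of five stages.

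The map $\mathcal E_g(M)=\sum_i\Pi_iM\Pi_i$ is an orthogonal projection on matrix space that fixes $I$. Let $M$ be real and traceless. Each diagonal entry of $HZMZH^T$ has second moment at most $2\|M\|_F^2/h^2$. The permutation places each off-diagonal entry in a diagonal block with probability at most $1/q$. Hence
$$\mathbb E_g\|\mathcal E_g(M)\|_F^2\le(2/h+1/q)\|M\|_F^2\le(2/q)\|M\|_F^2 .$$

The matrix Chernoff bound [26] concerns a sum of independent positive contractions in dimension $d$, whose mean has norm at most $m$. It states that the norm of the sum exceeds $6m$ with probability at most $d\,2^{-6m}$. We apply it on the traceless matrices to $q^2$ samples of $\mathcal E_g$, with $m=2q$ and $d\le h^2$. For some choice of samples, their average has norm at most $12/q$ there. Adding the component of $M$ along $I$ and dividing by $q$ gives (3). ∎

By summing over real coordinates, (3) also holds for matrices with entries in a Hilbert space.

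Split $\mathbb R^N$ into two coordinate halves, with projections $P_1,P_2$. Choose one projection $\Pi$ of Lemma 3 in the first half and one projection $\Pi'$ in the second. The range of $\Pi+\Pi'$ has dimension $2l$. The $r=q^6$ choices give subspaces $J_1,\dots,J_r$.

A *period* applies, for each $J_i$ in turn, $k$ independent reflections $I-2uu^T$, with $u$ uniform on the unit sphere of $J_i$. Since $k$ is even, each group of $k$ reflections has its product in $SO(J_i)$.

We order the subspaces in $q^5$ rounds indexed by $(s,s',j)$. A round consists of the $q$ pairs $(\Pi_{s,i},\Pi_{s',i+j})$ with $i\in\mathbb Z_q$. After conjugation by $g_s\oplus g_{s'}$, its subspaces are disjoint coordinate blocks and can be treated in parallel. Since $k\le2l$ and $2l/b\le(k/b)^2$, Lemma 2 shows that

$$\text{every outcome of a period is a product of }O(q^5k/b)\text{ stages.}\tag{4}$$

### D. Random reflections in one subspace

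Fix constants $A\ge1$ and $\alpha>0$. In Sections III D–F, $V=V_\lambda$ is an irreducible unitary representation of $SO(N)$ with
$$\lambda_1\le AN,\qquad|\lambda|\ge\alpha N^2 .\tag{5}$$
Constants may depend on $A$ and $\alpha$. Put $\Lambda=(A+1)N$ and $\sigma=\Lambda/\sqrt q$. The polynomial $p(t)=1-(1-t^2/\Lambda^2)^q$ is increasing on $[0,\Lambda]$, where it satisfies
$$\frac{t^2}{t^2+\sigma^2}\le p(t)\le\min\Big(1,\frac{t^2}{\sigma^2}\Big).\tag{6}$$

For a subspace $J$ of dimension $2l$, decompose $V$ into irreducible representations $V_\mu$ of $SO(J)$. By (R1), $\mu_1\le\lambda_1$, so $0\le a_j\le\Lambda$. Let $F_J$ be the Hermitian operator that acts on each $V_\mu$ as
$$F(\mu)=\frac1l\sum_{j=1}^lp(a_j)\in[0,1].$$
Let $R_J$ be the average action on $V$ of a product of $k$ random reflections in $J$.

**Lemma 4.** *On $V_\mu$, the operator $R_J$ is a scalar of absolute value at most $q^{-(kl/4)(F(\mu)-q^{-1/2})}$.*

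*Proof.* By Schur's lemma and (R5), the scalar is zero if $\mu_l\ne0$. Otherwise it is $\prod_{j<l}((l-j)/a_j)^k$, and every factor is at most 1. If $a_j<lq^{1/4}$, then $p(a_j)\le q^{-1/2}$ by (6). So at least $l(F(\mu)-q^{-1/2})$ indices have $a_j\ge lq^{1/4}$. Each of them contributes a factor of at most $q^{-k/4}$. ∎

We say that an operator on $V$ has *band* $w$ if, for every $J$, it has no matrix elements between eigenspaces of $F_J$ whose eigenvalues differ by more than $w$. Bands add under products and are preserved by linear combinations.

**Lemma 5.** *Each $F_{J'}$ has band $16q^3/N^2$, and each $R_{J'}$ has band $k/l$.*

*Proof.* Fix $J$. As a representation of $SO(J)$, the Lie algebra $\mathfrak{so}(N)$ has weights of $\ell_1$ norm at most 2. The action map $\mathfrak{so}(N)\otimes V\to V$ is equivariant. By (R2), a Lie algebra element therefore connects $V_\mu$ only to components $V_{\mu'}$ with $\|\mu-\mu'\|_1\le2$. Since $|p'|\le2q/\Lambda$, its band is $4q/(l\Lambda)\le8q^2/N^2$. By (R4), $F_{J'}$ is a polynomial of degree at most $2q$ in such elements, which proves the first claim.

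A product of $k$ reflections commutes with $SO(J_0)$, where $J_0\subset J$ has codimension $k$ and is orthogonal to the $k$ reflection vectors. If the product connects $V_\mu$ to $V_{\mu'}$, these share a constituent under $SO(J_0)$. By (R3), $|\mu'_{j+k}|\le\mu_j$, and hence $a'_{j+k}\le a_j$ for $j\le l-k$. Thus $F(\mu')\le F(\mu)+k/l$. Exchanging $\mu$ and $\mu'$, and averaging over the reflections, proves the second claim. ∎

### E. Averaging over the subspaces

A vector of $V$ may have a small value of $F_J$ for some subspaces $J$. We now show that this cannot happen on average over our family.

**Lemma 6.** *There is $c_0=c_0(A,\alpha)>0$ such that $\frac1r\sum_iF_{J_i}\succeq c_0I$ on $V$.*

*Proof.* Consider the operator $L=\sum_{x,y}e_xe_y^T\otimes L_{xy}$ on $\mathbb C^N\otimes V$. It is Hermitian and does not depend on the choice of real orthonormal basis. The operator $2L$ equals the sum of the Casimir operators of the two factors, minus that of their tensor product. By (R1) and (R2), its eigenvalues are among the numbers $h-1\pm(\lambda_j+h-j)$, so $\|L\|\le\Lambda$.

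Fix a unit vector $v\in V$. For an operator $Y$ on $\mathbb C^N\otimes V$, define
$$\|Y\|_v^2=\sum_x\|Y(e_x\otimes v)\|^2=\sum_{x,y}\|Y_{yx}v\|^2 .$$
This is the squared Frobenius norm of a matrix with entries in $V$, so (3) applies to it. Also $\|Y'Y\|_v\le\|Y'\|\,\|Y\|_v$. Since $L_{xy}=-L_{yx}$, we have
$$\|\Pi'L\|_v=\|L\Pi'\|_v\le\Lambda\sqrt l.\tag{7}$$

Choose $\Pi,\Pi'$ independently and uniformly, and let $J$ be the range of $\Pi+\Pi'$. Set
$$L_J=(\Pi+\Pi')L(\Pi+\Pi'),\qquad X=\Pi'L\Pi .$$

*Second moment.* Since $\mathbb E\Pi=P_1/q$ and $\mathbb E\Pi'=P_2/q$,
$$\mathbb E\|X\|_v^2=q^{-2}\|P_2LP_1\|_v^2=q^{-2}\langle v,(\mathcal C-\mathcal C_1-\mathcal C_2)v\rangle .$$
Here $\mathcal C,\mathcal C_1,\mathcal C_2$ are the Casimir operators of $SO(N)$ and of the two copies of $SO(h)$.

The highest weight $\omega$ of any constituent under $SO(h)\times SO(h)$ is a weight of $V$. On that constituent, $\mathcal C_1+\mathcal C_2=\|\omega\|^2+2\langle\omega,\rho\rangle$, where $\rho$ lists $h/2-1,\dots,0$ twice. The $j$-th largest entry of $\rho$ is at most $(h-j)/2$. By (R1), this value of $\mathcal C_1+\mathcal C_2$ is at most $\|\lambda\|^2+\sum_j|\lambda_j|(h-j)$, while $\mathcal C=\|\lambda\|^2+2\sum_j|\lambda_j|(h-j)$. By Chebyshev's sum inequality, the difference is at least
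$$\sum_j|\lambda_j|(h-j)\ge|\lambda|(h-1)/2\ge\alpha N^3/8 .$$
Together with $\|P_2LP_1\|_v^2\le h\Lambda^2$, this gives
$$c\,l\sigma^2\le\mathbb E\|X\|_v^2\le l\sigma^2 .\tag{8}$$

*Fourth moment.* The operator $L_JX$ is the sum of $\Pi L\Pi'L\Pi$ and $\Pi'L\Pi'L\Pi$, whose ranges are orthogonal. We use a basis adapted to $\Pi'$ and to the two halves.

For the first term, fix $\Pi'$ and put $M=P_1L\Pi'LP_1$. By (7), $\|M\|_v\le\Lambda^2\sqrt l$. Since $L_{xy}L_{yx}=L_{yx}L_{xy}$, we have $\sum_xM_{xx}v=\sum_y(LP_1L)_{yy}v$, where $y$ runs over the $l$ basis vectors in the range of $\Pi'$. This vector has norm at most $l\Lambda^2$. Now (3) gives
$$\mathbb E\|\Pi M\Pi\|_v^2\le\frac{l^2\Lambda^4}{qh}+\frac{12\,l\Lambda^4}{q^2}=13\,l\sigma^4 .$$

For the second term, averaging the squared norm over $\Pi$ gives $q^{-1}\|\Pi'L\Pi'LP_1\|_v^2$. Let $x$ be in the first half, and let $y,z$ be in the range of $\Pi'$. For $y\ne z$ we have $[L_{zy},L_{yx}]=L_{zx}$, so
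$$\sum_yL_{zy}L_{yx}=\sum_yL_{xy}L_{yz}+(l-1)L_{zx}.$$
The sum on the right is the $(x,z)$ entry of $P_1L\Pi'L\Pi'$. With (7), it follows that
$$\|\Pi'L\Pi'LP_1\|_v\le\Lambda\|\Pi'L\Pi'\|_v+l^{3/2}\Lambda .$$
The diagonal of $L$ is zero, so (3) gives $\mathbb E\|\Pi'L\Pi'\|_v^2\le12h\Lambda^2/q^2=12\,l\sigma^2$. Since $l\le\sigma$, the second term contributes at most $26\,l\sigma^4$. In total,
$$\mathbb E\|L_JX\|_v^2\le39\,l\sigma^4 .\tag{9}$$

*From moments to a bounded function.* Let $\psi(t)=t^2/(t^2+\sigma^2)$ and $K=L_J^2+\sigma^2$. For $x$ in a basis of $J$ adapted to $\Pi$, put $u_x=e_x\otimes v$ and
$$\Phi_J=\sum_x\langle u_x,\psi(L_J)u_x\rangle=\sum_x\|K^{-1/2}L_Ju_x\|^2 .$$
We have $\|X\|_v^2=\sum_x\langle K^{1/2}Xu_x,K^{-1/2}L_Ju_x\rangle$. The Cauchy–Schwarz inequality over $x$ and $J$, with (8) and (9), gives
$$\mathbb E\Phi_J\ge\frac{(\mathbb E\|X\|_v^2)^2}{\mathbb E\|L_JX\|_v^2+\sigma^2\,\mathbb E\|X\|_v^2}\ge c\,l.\tag{10}$$

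*Comparison with $F_J$.* Let $a$ run over the $2l$ numbers $\pm a_j$. On $J\otimes V_\mu$, the Casimir computation above shows that $L_J$ has eigenvalues $l-1-a$. By (R1) and (R2), their multiplicities are $w_a\dim V_\mu$, where for $a=\pm a_j$
$$w_a=\prod_{i\ne j}\frac{(a+1)^2-a_i^2}{a^2-a_i^2}.$$
In particular, $w_a\ge0$ and $\sum_aw_a=2l$. By Schur's lemma, the partial trace of $\psi(L_J)$ over $J$ acts on $V_\mu$ as $\sum_aw_a\psi(l-1-a)$.

These weights satisfy the Perelomov–Popov identity [27],
$$\sum_a\frac{w_a}{z-a}=\frac{2z}{2z+1}\left[\prod_a\Big(1+\frac1{z-a}\Big)-1\right].$$
Indeed, both sides vanish at infinity, the bracket vanishes at $z=-1/2$, and the remaining poles are simple with equal residues.

At $z=\mathrm i\sigma$ we have $|z-a|\ge\sigma\ge2l$, so the right side is $\sum_a(z-a)^{-1}+O(l^2/\sigma^2)$. We multiply by $z$ and take real parts, using $\mathrm{Re}\,\frac z{z-a}=1-\psi(a)$. This gives $\sum_aw_a\psi(a)=\sum_a\psi(a)+O(l^2/\sigma)$. Since $\psi$ is even and $(1/\sigma)$-Lipschitz, (6) yields
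$$\sum_aw_a\psi(l-1-a)\le2lF(\mu)+O(l^2/\sigma).$$
Hence $\Phi_J\le2l\langle v,F_Jv\rangle+O(l/\sqrt q)$. For large $n$, (10) now proves the lemma. ∎

### F. Combining the subspaces

If the operators $F_{J_i}$ and $R_{J_i}$ all commuted, Lemmas 4 and 6 would bound the average action of a period directly. Lemma 5 takes the place of commutation. We write $F_i,R_i$ for $F_{J_i},R_{J_i}$.

**Lemma 7.** *Under (5), $\|R_r\cdots R_1\|\le\exp(-c\,q^5kN\log q)$.*

*Proof.* Let $\eta=c_0/12$, $d=q^6kN$ and $\xi=e^{-2d\eta^2}$. The Bernstein polynomials
$$B_s(t)=\binom ds t^s(1-t)^{d-s},\qquad 0\le s\le d,$$
are nonnegative on $[0,1]$ and sum to 1. By Hoeffding's inequality, $B_s(t)\le\xi$ when $|t-s/d|>\eta$.

Each $B_s(F_i)$ and each $R_i$ is a contraction. Since $k/N\le q^{-19}$, Lemma 5 shows that a product of at most $r$ factors of each kind has band
$$r\Big(\frac{16dq^3}{N^2}+\frac kl\Big)=\frac{(16q^{15}+2q^7)k}{N}\le\frac{18}{q^4}\le\eta .$$

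Write a unit vector $v$ as the sum of the $(d+1)^r$ vectors $B_{s_r}(F_r)\cdots B_{s_1}(F_1)v$. Fix one of them and call it $v_0$. Put $v_j=R_j\cdots R_1v_0$ and $t_i=s_i/d$, and let $\bar t$ be the mean of the $t_i$. Let $Q_i$ be the spectral projection of $F_i$ on $[t_i-2\eta,t_i+2\eta]$.

Just after $B_{s_i}(F_i)$ is applied, the component on which $|F_i-t_i|>\eta$ has norm at most $\xi$. The product of all later factors is a contraction of band $\eta$. Therefore
$$\|(I-Q_i)v_j\|\le\xi\qquad(1\le i\le r,\ 0\le j\le r).\tag{11}$$

Suppose first that $\bar t\le c_0-3\eta$. By Lemma 6 and (11),
$$c_0\|v_0\|\le\frac1r\sum_i\|F_iv_0\|\le(\bar t+2\eta)\|v_0\|+\xi .$$
Hence $\|v_r\|\le\|v_0\|\le\xi/\eta$.

Suppose instead that $\bar t>c_0-3\eta$. Since $q^{-1/2}\le\eta$, Lemma 4 and (11) give
$$\|v_i\|\le\min\big(1,q^{-(kl/4)(t_i-3\eta)}\big)\|v_{i-1}\|+\xi .$$
Iterating, $\|v_r\|\le q^{-c_0rkl/8}+r\xi$.

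Summing over all the vectors, and using $rl=q^5N/2$, we get
$$\|R_r\cdots R_1\|\le(d+1)^r\Big(q^{-c_0q^5kN/16}+(r+1/\eta)\,e^{-2\eta^2q^6kN}\Big).$$
The prefactor is $\exp(O(q^6\log n))$, which is negligible for large $n$. ∎

### G. Approximation in Frobenius norm

**Lemma 8.** *Fix $\delta>0$. For large $n$, every $W\in SO(N)$ is within Frobenius distance $\delta\sqrt N$ of a product of $O_\delta(N/(b\log n))$ stages.*

*Proof.* For a positive integer $A$, consider the probability density
$$\varphi(U)=Z^{-1}\det\Big(\frac{I+U}2\Big)^{AN}$$
with respect to Haar measure. If $U$ has rotation angles $\theta_1,\dots,\theta_h$, the determinant equals $\prod_j\cos^2(\theta_j/2)$, which is at most $\exp(-\|U-I\|_F^2/8)$. The class function $\varphi$ has degree $AN$ in each angle, so it involves only characters with $\lambda_1\le AN$.

On the ball $\|U-I\|\le A^{-1/2}$ we have $Z\varphi\ge e^{-N^2/4}$. By (1),
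$$\|\varphi\|_2^2\le\|\varphi\|_\infty=Z^{-1}\le(CA)^{N^2}$$
for an absolute constant $C$. The mass of $\varphi$ outside the Frobenius ball of radius $\delta\sqrt N/4$ around $I$ is at most $(CA)^{N^2}e^{-A\delta^2N^2/128}$. We fix $A=A(\delta)$ so that this is at most $1/2$.

Let $\alpha>0$ be a constant to be chosen. Let $Y$ be the product of $T$ independent periods, and let $\mathcal W$ be its set of outcomes. By Lemma 7, we can choose
$$T=O\Big(\frac N{q^5k\log q}\Big)$$
so that the average action of $Y$ has norm at most $(CA)^{-N^2}$ in every representation satisfying (5). Rounding $T$ up is harmless, since $N/(q^5k)\ge q^{14}$. By (4), every element of $\mathcal W$ is a product of $O(N/(b\log n))$ stages.

Let $f$ be the density of $YU$, where $U$ is independent of $Y$ and has density $\varphi$. The average action of $U$ on $V_\lambda$ is a scalar $\varphi_\lambda$ with $|\varphi_\lambda|\le1$. Writing $d_\lambda=\dim V_\lambda$, Plancherel's formula gives
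$$\|f\|_2^2\le\sum_\lambda d_\lambda^2|\varphi_\lambda|^2\,\|R_r\cdots R_1\|_{V_\lambda}^{2T},\qquad\|\varphi\|_2^2=\sum_\lambda d_\lambda^2|\varphi_\lambda|^2 .$$

The terms with $|\lambda|\ge\alpha N^2$ contribute at most 1 to the first sum. For the other $\lambda$, the matrix coefficients are linearly independent polynomials of degree less than $\alpha N^2$ in the $N^2$ matrix entries, by (R1). Counting monomials, their number $\sum d_\lambda^2$ is at most $e^{\beta N^2}$, where $\beta=\alpha\log(e(1+\alpha)/\alpha)$. Thus $\|f\|_2^2\le2e^{\beta N^2}$, and $\beta\to0$ as $\alpha\to0$.

Let $\mathcal B$ be the Frobenius neighborhood of $\mathcal W$ of radius $\delta\sqrt N/4$. It carries at least half the mass of $f$. By Cauchy–Schwarz, its Haar measure is at least $e^{-\beta N^2}/8$.

The distance to $\mathcal B$ is 1-Lipschitz and vanishes on $\mathcal B$. Applying (2) to its negative shows that its mean is at most $\delta\sqrt N/8$, once $\alpha=\alpha(\delta)$ is small enough. By (2) again, the neighborhood $\mathcal B'$ of $\mathcal W$ of radius $\delta\sqrt N/2$ has measure greater than $1/2$.

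For every $W\in SO(N)$, the sets $\mathcal B'$ and $W\mathcal B'^{-1}$ therefore intersect. So $W$ is a product of two elements of $\mathcal B'$, and lies within $\delta\sqrt N$ of a product of two elements of $\mathcal W$. ∎

### H. Approximation in operator norm

We now complete the proof of Theorem 1. Let $S(m,\varepsilon)\ge1$ be the least number of stages that suffices to approximate every matrix in $O(m)$ to operator-norm error $\varepsilon$.

*Reducing the error.* As in the Solovay–Kitaev algorithm [28], we correct the residual repeatedly. Suppose that the residual $E$ satisfies $\|E-I\|\le t$. Its real normal form is $E=QYQ^T$, where $Y$ is a single stage and $\|Y-I\|\le t$. If $Q'$ is orthogonal and $\|Q'-Q\|\le1/4$, then
$$\|E-Q'YQ'^T\|=\|Q(Y-I)Q^T-Q'(Y-I)Q'^T\|\le t/2 .$$
Starting from $t=2$, we obtain
$$S(m,\varepsilon)\le3\lceil\log_2(2/\varepsilon)\rceil\,S(m,1/4).\tag{12}$$

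*Constant error.* Fix an integer $j\ge2$, and let $\delta=2^{-j/2}/8$. Given $W\in O(N)$, Lemma 8 and at most one sign flip provide a product of stages $W'$ such that $E=WW'^T$ satisfies $\|E-I\|_F\le\delta\sqrt N$.

At most $64\delta^2N=N/2^j$ eigenvalues of $E$ are farther than $1/8$ from 1. So $E$ is within $1/8$ of an orthogonal matrix $E_1$ that acts nontrivially only on a subspace of dimension $N/2^j$.

Cut a basis of this subspace into $2^j$ square blocks and merge them in pairs, as in tree QR factorization [29]. This moves the subspace onto the first $N/2^j$ coordinates in $j$ levels. Thus $E_1$ is a product of $2j+1$ block diagonal orthogonal matrices with blocks of size $2^{1-j}N$. We approximate each of them to error $1/(8(2j+1))$, treating its blocks in parallel. By (12),
$$S(N,1/4)\le\frac{C_jN}{b\log n}+C\,j\log j\;S(2^{1-j}N,1/4),$$
where $C$ is absolute.

Fix $j$ so large that $C\,2^{1-j}j\log j\le1/2$. Then $s(N)=S(N,1/4)\,b/N$ satisfies
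$$s(N)\le\frac{C_j}{\log n}+\frac12\,s(2^{1-j}N).$$
We iterate from $N=n_0$ until the dimension first falls below $n_0/q$, which takes $\Theta(\log q)$ steps. At that dimension, $s=O(1)$ by Lemma 2. Hence
$$s(n_0)\le\frac{2C_j}{\log n}+O(q^{-c})=O\Big(\frac1{\log n}\Big).$$

*General $n$ and $\varepsilon$.* Split the $n$ coordinates into four groups of size at most $n_0/2$. Block elimination writes $W\in SO(n)$ as a product of at most ten orthogonal matrices, each acting on at most $n_0$ coordinates. We approximate each to error $\varepsilon/10$. By (12),
$$S(n,\varepsilon)=O\Big(\frac{n\log(1/\varepsilon)}{b\log n}\Big).$$
The approximating product has determinant 1, because it is at distance less than 2 from $W$. By Lemma 1, it is implemented on $G$ in depth $O(n\log(1/\varepsilon)/\log n)$.

This is the claimed bound when $\varepsilon\ge1/n$. When $\varepsilon<1/n$, the claimed bound is $\Theta(n)$, and we use the exact circuit of Lemma 1. Embedding the circuit in the brickwork proves Theorem 1. ∎

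### I. The lower bound

An operator-norm ball of radius $5\varepsilon/2$ in $SO(n)$ has Haar measure at most $\exp(-cn^2\log(1/\varepsilon))$. For $\varepsilon$ below a small constant, this follows from (1). For larger $\varepsilon\le1/2$, note that $\|U-I\|\le5/4$ implies $\mathrm{tr}\,U\ge7n/32$. The trace has mean zero and is $\sqrt n$-Lipschitz, so (2) gives the bound.

Suppose that $g$ gates suffice for every $W$. If $g\ge n^2$, the bound on the number of gates already holds. Otherwise, regard every gate as a two-qubit gate and round it to a fixed $\varepsilon/(4g)$-net of $U(4)$. There are at most
$$\big(n^2(Cg/\varepsilon)^{16}\big)^g=\exp\big(O(g\log(n/\varepsilon))\big)$$
rounded circuits, and every $W$ is approximated by one of them to error $5\varepsilon/4$.

The matrices approximated by one rounded circuit lie in a ball of radius $5\varepsilon/2$. These balls cover $SO(n)$, so $g\log(n/\varepsilon)=\Omega(n^2\log(1/\varepsilon))$. Each layer contains at most $n$ gates, which gives the depth bound and proves Theorem 2. ∎

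## IV. Discussion

We have determined, up to constants, the depth and the number of gates of a quantum orthogonal layer on $n$ qubits at every precision. The pyramid has optimal order when the error is at most an inverse power of $n$. Whenever $\log(1/\varepsilon)=o(\log n)$, a two-dimensional brickwork is asymptotically shallower, smaller and cheaper per training step. Long-range gates, or two-qubit gates that leave the unary subspace, can improve its depth and size by only a constant factor.

The saving comes from the precision of the angles. If they are restricted to a fixed finite set, a brickwork of depth $D$ has only $e^{O(nD)}$ settings, and the counting argument above forces $D=\Omega(n)$. By rounding, $O(\log(n/\varepsilon))$ bits per angle are enough.

The result has three limitations. First, our constants are very large, and the proof gives no advantage at the sizes used in [1]. Second, Theorem 1 shows that good angles exist, but not that gradient descent or any other efficient algorithm finds them. Third, the number of shots needed to read the output is unchanged, and the layer can be simulated classically in time proportional to its gate count, like the pyramid. Finding the angles efficiently, and locating the smallest $n$ at which a lattice brickwork beats the rectangular mesh, remain open problems.

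## V. Data Availability

No data were generated or analyzed in this work.
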